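# Canonical bases and affine Hecke algebras of type D at arbitrary eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the simple modules and the branching rules of the affine Hecke algebras of type D by a canonical basis, for every parameter $p\ne\pm1$ and with no condition on the eigenvalues. This extends the theorem of Shan, Varagnolo and Vasserot to the eigenvalues $1$ and $-1$.

## Introduction

Ariki's theorem [A] identifies the simple modules of the affine Hecke algebras of type A with the dual canonical basis of the negative half $\mathbf f$ of a quantum group, at $v=1$. Branching multiplicities become matrix entries of Chevalley generators. Enomoto and Kashiwara [EK] predicted an analogue in type B, and Kashiwara and Miemietz [KM] predicted one in type D. There $\mathbf f$ gives way to a module over an algebra ${}^\theta\mathbf B$ attached to a quiver with an involution $\theta$. The vertices are the eigenvalues of the lattice generators $X_l$, and $\theta(i)=i^{-1}$. These predictions were proved in [VV] and [SVV].

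All these statements exclude the eigenvalues $\pm1$, which are the fixed points of $\theta$. In type D this leaves out half of the problem. By [KM, sec. 3.4], the sets of eigenvalues that matter are $\pm p^{\rm odd}$ and $\pm p^{\rm even}$. The second is always excluded, and so is the first when $p^2$ has odd order.

Graded algebras for the missing cases were constructed by Poulain d'Andecy and Walker [PW], see also [P]. As far as we know, their Grothendieck groups and crystals have not been determined. Lusztig [L2] and Lusztig and Yun [LY] give algorithms for the related perverse sheaves on graded Lie algebras, but not in terms of a ${}^\theta\mathbf B$-module or a crystal.

Here we remove the restriction. The statement has to change in three ways.

- If both $1$ and $-1$ occur, the module of [KM] is too small. Its missing summands are indexed by the nontrivial even elements of the Weyl group of the fixed vertices. There is one of them if $p^2\neq-1$, and there are infinitely many if $p^2=-1$.
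- The integral form is no longer generated by divided powers from the highest weight vectors. We give the missing generators when $p^2\ne-1$. When $p^2=-1$ we obtain the based module as an explicit subquotient of the one for a quiver with two more vertices.
- At a fixed vertex, a string of the crystal may fork, and two strings may merge.

We work with an arbitrary loop-free quiver with involution. The geometric input follows [VV] and uses the exotic setting of Kato [K]. Proposition 3.4 is a quiver form of an argument with the Langlands classification, due to Evens and Mirković [EM], see also [M]. Section 4 adapts the subdivision of KLR algebras [Mk], [MT]. The forks of Section 5 resemble the behaviour of derivatives at a self-dual point for $p$-adic classical groups [AM].

Sections 1 and 2 introduce the graded algebras and compare them with Hecke algebras. Section 3 treats the Grothendieck group and its integral form, and Section 4 deals with adjacent fixed vertices. Sections 5 and 6 determine the crystal and the module. The main result is Theorem 7.2.

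## 0. Notation

**0.1. Graded modules.** The field $\mathbf k$ is algebraically closed of characteristic $0$. Put $\mathcal A=\mathbb Z[v^{\pm1}]$ and $\mathcal K=\mathbb Q(v)$, and let $\mathcal R\subset\mathcal K$ be the ring of functions regular at $0$. We order $\mathcal K$ by the sign for small $v>0$. The bar involution sends $v$ to $v^{-1}$, and the degree of a Laurent polynomial is its largest exponent. Set
$$\langle n\rangle=\frac{v^n-v^{-n}}{v-v^{-1}},\qquad \{n\}=v^n+v^{-n},\qquad f^{(n)}=f^n/\langle n\rangle!.$$
On graded modules $v$ raises degrees by one, and $[M:L]$ is the graded composition multiplicity.

**0.2. Quivers with involution.** Let $\Gamma$ be a quiver without loops, with vertex set $I$ and $h_{i,j}<\infty$ arrows from $i$ to $j$. Put $i\cdot i=2$, and $i\cdot j=-h_{i,j}-h_{j,i}$ for $i\ne j$. Let $\theta$ be an involution of the vertices and arrows which takes an arrow $i\to j$ to an arrow $\theta(j)\to\theta(i)$, and which fixes every arrow $i\to\theta(i)$.

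Let $I_0$ be the set of fixed vertices. Note that $i\cdot j$ is even for $i,j\in I_0$. We call $\Gamma$ *separated* if no arrow joins two vertices of $I_0$.

**0.3. Words.** A *word* is a sequence $\mathbf i=(i_1,\dots,i_m)\in I^m$. Its *weight* is $\nu=\sum_l(i_l+\theta(i_l))$. We put $i_{-l}=\theta(i_l)$ and call $(i_{-m},\dots,i_{-1},i_1,\dots,i_m)$ the *extended word*. A *tail* of a sequence is a final segment.

Let $W_m$ be the group of signed permutations, and let $\pi_l$ be the sign change at $l$. The Coxeter generators are $\pi_1,s_1,\dots,s_{m-1}$. The subgroup of type $\mathrm D_m$ is ${}^\circ W_m$. The group $W_m$ acts on words, and on the variables $x_l=-x_{-l}$.

A *root* is a form $\xi=x_b-x_a$ with $a\neq\pm b$. Let $\Phi$ be the set of roots with $|a|<b$. Put
$$n_\xi(\mathbf i)=h_{i_a,i_b}-\delta_{i_a,i_b}.$$
This is well defined, and $n_{w\xi}(w\mathbf i)=n_\xi(\mathbf i)$.

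## 1. The graded algebra ${}^\circ\mathbf R_\nu$

**1.1. Definition.** Let $\mathbf F_\nu=\bigoplus_{\mathbf i}\mathbf k[x_1,\dots,x_m]1_{\mathbf i}$, summed over the words of weight $\nu$. Let $\mathbf F'_\nu$ be its ring of fractions. Define ${}^\theta\mathbf R_\nu$ as the subalgebra of $\mathbf F'_\nu\rtimes W_m$ generated by $\mathbf F_\nu$, $\pi_1$ and the elements $\sigma_1,\dots,\sigma_{m-1}$ given by
$$1_{\mathbf i}\sigma_k=\xi^{n_\xi(\mathbf i)}\,1_{\mathbf i}\,(s_k-\delta_{i_k,i_{k+1}}),\qquad \xi=x_{k+1}-x_k .$$

Put $\Lambda_{\mathbf i}=\prod_{\xi\in\Phi}\xi^{n_\xi(\mathbf i)}$ and $\Lambda=\sum\Lambda_{\mathbf i}1_{\mathbf i}$. Let $\deg x_l=2$, and give $1_{\mathbf i}fw1_{\mathbf j}$ the degree $\deg f+\frac12(\deg\Lambda_{\mathbf j}-\deg\Lambda_{\mathbf i})$. Then $\deg\pi_1=0$ and $\deg1_{\mathbf i}\sigma_k=-i_k\cdot i_{k+1}$.

Let $a\mapsto a^t$ be the anti-involution which fixes $\mathbf F'_\nu$ and inverts $W_m$. Then $\omega(a)=\Lambda a^t\Lambda^{-1}$ is an anti-involution which fixes $\mathbf F_\nu$, $\pi_1$ and each $\sigma_k$.

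Declare $w\in W_m$ *even* if $w\in{}^\circ W_m$, and odd otherwise. For $m>0$ let ${}^\circ\mathbf R_\nu$ be the even part of ${}^\theta\mathbf R_\nu$. If $I_0=\emptyset$, this is the algebra of [SVV], by [SVV, cor. 1.5].

**1.2. Modules.** Unless stated otherwise, a *module* of weight $\nu$ is a finitely generated graded supermodule over ${}^\theta\mathbf R_\nu$, and morphisms are even. For $m>0$ the element $\pi_1$ is odd and invertible, so taking the even part is an equivalence with graded ${}^\circ\mathbf R_\nu$-modules. For $m=0$ there are two simple modules $\phi_+$ and $\phi_-$, the even and the odd line. This matches the convention ${}^\circ\mathbf R_0=\mathbf k\oplus\mathbf k$.

Let $\gamma$ be the change of parity. The *words of* $M$ are the $\mathbf i$ with $1_{\mathbf i}M\ne0$. For $M$ finite dimensional, $M^\flat$ is its linear dual, made into a module by $\omega$.

For $w\in W_m$ choose a reduced expression, and let $\sigma_w$ be the corresponding product of $\pi_1$ and the $\sigma_k$. Then
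$$\sigma_w\in c_ww+\sum_{w'<w}\mathbf F'_\nu w',\qquad c_w1_{\mathbf i}=\prod_{\xi\in\Phi,\ w^{-1}\xi\notin\Phi}\xi^{n_\xi(\mathbf i)}1_{\mathbf i}.\tag{1.1}$$

**1.3. Proposition.** *(a) The $\sigma_w$ form a basis of ${}^\theta\mathbf R_\nu$ as a left or right $\mathbf F_\nu$-module.*

*(b) The graded algebra ${}^\theta\mathbf R_\nu$ is the equivariant Ext-algebra of the direct image of the constant perverse sheaf under a projective map with smooth source.*

*Proof.* We follow the method of [VV]. Let $U$ be an $I$-graded complex vector space of dimension $\nu$, with a symplectic form $\Omega$ pairing $U_i$ with $U_{\theta(i)}$. Its group $G$ of graded isometries is a product of general linear and symplectic groups. The Weyl group of $G$ is the stabilizer in $W_m$ of a word of weight $\nu$.

Let $\mathcal E$ be the space of tuples $(y_h,z_i)$. Here $y_h$ is a linear map along the arrow $h$, subject to $\Omega(y_hu,u')=\Omega(u,y_{\theta(h)}u')$, and $z_i\in U_i$ for $i\in I_0$. Let $Y_{\mathbf i}$ be the variety of pairs formed by a complete graded self-orthogonal flag of type $\mathbf i$ and a point of $\mathcal E$, such that the $y_h$ strictly preserve the flag and the $z_i$ lie in its Lagrangian member.

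Then $Y_{\mathbf i}$ is a vector bundle over the flag variety of $G$. The weights of the fibre are the roots $x_b-x_a\in\Phi$, with multiplicity $h_{i_a,i_b}$, and the $x_l$ with $l>0$ and $i_l\in I_0$. The positive roots of $G$ are the $x_b-x_a\in\Phi$ with $i_a=i_b$, and the $2x_l$ with $l>0$ and $i_l\in I_0$.

Put $Y=\bigsqcup Y_{\mathbf i}$ and $Z=Y\times_{\mathcal E}Y$. The Ext-algebra attached to $Y\to\mathcal E$ is the convolution algebra $H^G_*(Z)$, see [CG, sec. 8.6]. It acts on $H_G^*(Y)=\mathbf F_\nu$.

Relative position stratifies $Z$ by pieces $Z_w$, $w\in W_m$, which are vector bundles over $G$-orbits of pairs of flags. So $H_*^G(Z)$ is $\mathbf F_\nu$-free on the classes $[\overline{Z_w}]$. By localization, $[\overline{Z_w}]$ acts as a combination of the $w'\le w$. The coefficient of $w$ is the quotient of two Euler classes. By the lists of weights above it is $c_w$, up to a nonzero scalar on each word. Hence $H_*^G(Z)$ embeds in $\mathbf F'_\nu\rtimes W_m$.

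Up to scalars, $1_{\mathbf i}[\overline{Z_{s_k}}]$ is $1_{\mathbf i}\sigma_k$. Likewise $1_{\mathbf i}[\overline{Z_{\pi_1}}]$ is $1_{\mathbf i}\pi_1$ if $i_1\notin I_0$, and $1_{\mathbf i}(\pi_1\pm1)$ if $i_1\in I_0$. Their cohomological degrees are those of 1.1. So the image contains ${}^\theta\mathbf R_\nu$. By (1.1), the $\sigma_w$ differ from the $[\overline{Z_w}]$ by a triangular matrix with invertible diagonal. This proves (b) and the left half of (a). Applying $\omega$ gives the right half. $\square$

In particular ${}^\theta\mathbf R_\nu$ is finite over the central subalgebra $\mathbf F_\nu^{W_m}$. So it has finitely many simple modules up to shift, and they are finite dimensional. Let $B_\nu$ index them, and put $B=\bigsqcup B_\nu$.

**1.4. Corollary.** *Each $b\in B$ has a unique representative $L_b$ such that all the spaces $1_{\mathbf i}L_b$ have bar-invariant graded dimension. If $P_b$ is its projective cover, then $[P_b:L_{b'}]\in\delta_{b,b'}+v\mathbb N[[v]]$, and this series is rational.*

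*Proof.* First forget the parity. By the decomposition theorem, the simple modules are the multiplicity spaces of the simple perverse sheaves in the direct image. Their word spaces have symmetric graded dimension, by the relative hard Lefschetz theorem. The Ext-algebra of these perverse sheaves is nonnegatively graded and semisimple in degree $0$. So the radical of the projective cover of such a simple module involves only positive shifts of such simple modules.

A simple supermodule is either simple, or the sum of a simple module and its twist by the parity automorphism. These two summands have the same graded word spaces. Projective covers remain projective covers when the parity is forgotten. This gives the first two claims. Rationality follows from finiteness over the centre. $\square$

**1.5. Induction.** For $\alpha\in\mathbb NI$ let $\mathbf R_\alpha$ be the KLR algebra [KL], [R], generated by the $1_{\mathbf i}$, $x_l$, $\sigma_k$ with $\sum i_l=\alpha$. We regard it as purely even. The Grothendieck group of projective modules over these algebras is the $\mathcal A$-form of $\mathbf f$ generated by divided powers, and their simple modules are self-dual up to shift [KL].

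Concatenation of words embeds ${}^\theta\mathbf R_\nu\otimes\mathbf R_\alpha$ in ${}^\theta\mathbf R_{\nu+\alpha+\theta(\alpha)}$. We denote the restriction by $\operatorname{Res}_\alpha$ and the induced module by $M\circ N$. By Proposition 1.3, $M\circ N=\bigoplus\sigma_w\otimes(M\otimes N)$, summed over the minimal coset representatives. So an extended word of $M\circ N$ is a shuffle of three sequences: an extended word of $M$, a word $\mathbf j$ of $N$, and the reverse of $\theta(\mathbf j)$.

Let $L_i$ be the simple module of $\mathbf R_i=\mathbf k[x]$. We put $E_iM=\operatorname{Res}_iM$ and $F_iM=M\circ L_i$.

## 2. Affine Hecke algebras of type D

**2.1. Definition.** Fix $p\in\mathbf k^\times$ with $p\ne\pm1$. For $m\geq2$, the affine Hecke algebra $\mathbf H_m$ of $SO(2m)$ is the subalgebra of $\mathbf k(X_1,\dots,X_m)\rtimes{}^\circ W_m$ generated by the $X_l^{\pm1}$ and
$$T_k=p+\frac{pX_k-p^{-1}X_{k+1}}{X_k-X_{k+1}}(s_k-1)\quad(k\geq1),\qquad T_0=\pi_1T_1\pi_1,$$
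see [SVV, sec. 2.1, 2.3]. We put $\mathbf H_1=\mathbf k[X_1^{\pm1}]$ and $\mathbf H_0=\mathbf k\oplus\mathbf k$. As in 1.2, $\mathbf H_m$-modules are supermodules over the algebra obtained by adjoining $\pi_1$, which is $\mathbf k$ for $m=0$.

Let $I\subset\mathbf k^\times$ be any subset stable under $i\mapsto i^{-1}$ and $i\mapsto p^{\pm2}i$. For instance $I=\mathbf k^\times$ is allowed. Let $\Gamma$ have one arrow $p^2i\to i$ for each $i\in I$, and put $\theta(i)=i^{-1}$. Then $I_0=I\cap\{\pm1\}$, and $\Gamma$ is separated unless $p^2=-1$ and $1\in I$.

Let $\mathbf H_m\text{-}\mathbf{fMod}_I$ be the category of finite dimensional modules on which the $X_l$ have their eigenvalues in $I$. The functor $E_i$ takes the generalized $i^{-1}$-eigenspace of $X_m$. The functor $F_i$ is induction from $\mathbf H_m\otimes\mathbf k[X_{m+1}^{\pm1}]$, with $X_{m+1}$ acting by $i^{-1}$.

The next result is essentially in [PW]. We include a proof in our conventions.

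**2.2. Proposition.** *The category $\mathbf H_m\text{-}\mathbf{fMod}_I$ is equivalent to the category of finite dimensional ungraded supermodules over $\bigoplus_\nu{}^\theta\mathbf R_\nu$ with nilpotent $x_l$, where $\nu$ runs over the weights of words of length $m$. The equivalences commute with $E_i$ and $F_i$.*

*Proof.* The substitution $X_l1_{\mathbf i}=i_l^{-1}\exp(x_l)1_{\mathbf i}$ is $W_m$-equivariant. It identifies the completion of $\mathbf k[X^{\pm1}]$ along an orbit with $\hat{\mathbf F}_\nu=\bigoplus\mathbf k[[x]]1_{\mathbf i}$. On the word $\mathbf i$, the fraction in $T_k$ becomes a unit times $\xi^{n_\xi(\mathbf i)}$, where $\xi=x_{k+1}-x_k$.

So $\hat{\mathbf F}_\nu,\pi_1,T_k$ and $\hat{\mathbf F}_\nu,\pi_1,\sigma_k$ generate the same subalgebra of $\operatorname{Frac}(\hat{\mathbf F}_\nu)\rtimes W_m$. Both algebras have triangular bases, so this subalgebra is the central completion of each. The identification respects the parity and the inclusions of rank $m$ in rank $m+1$. $\square$

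The quotient of ${}^\theta\mathbf R_\nu$ by the central elements of positive degree is a finite dimensional graded algebra. Hence the $L_b$, with the grading forgotten, are exactly the simple objects of the categories $\mathbf H_m\text{-}\mathbf{fMod}_I$.

## 3. The module $\mathbf V$ and projective graded modules

Until Theorem 7.2, the quiver $\Gamma$ is arbitrary.

**3.1. The algebra ${}^\theta\mathbf B$.** This is the $\mathcal K$-algebra of [EK]. It has generators $e_i$, $f_i$ and commuting invertible elements $t_i=t_{\theta(i)}$. Its relations are the quantum Serre relations for the $e_i$ and for the $f_i$, together with
$$t_ie_jt_i^{-1}=v^{(i+\theta(i))\cdot j}e_j,\qquad t_if_jt_i^{-1}=v^{-(i+\theta(i))\cdot j}f_j,$$
$$e_if_j=v^{-i\cdot j}f_je_i+\delta_{i,j}+\delta_{\theta(i),j}\,t_i.\tag{3.1}$$

A vector is *singular* if all the $e_i$ kill it. Suppose that $\phi$ is singular, that $t_i\phi=\eta_i\phi$, and that $(\phi,\phi)$ is a given nonzero scalar. The rule $(f_ix,y)=(x,e_iy)$ and the relations then determine a symmetric form on the span of the symbols $f_{\mathbf i}\phi$, where $f_{\mathbf i}=f_{i_m}\cdots f_{i_1}$. We denote the quotient by its radical by $V(\eta)$. The module of [KM] is $V(1)\oplus V(-1)$, with generators $\phi_+\pm\phi_-$.

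**3.2. The Grothendieck group.** Let $\mathbf V=\bigoplus\mathbf V_\nu$ be the $\mathcal K$-vector space with basis the $[L_b]$. Every module has a class in $\mathbf V$. For $b$ of rank $m$, that is, with words of length $m$, put
$$G^{\rm low}(b)=[P_b],\qquad G^{\rm up}(b)=(1-v^2)^{-m}[L_b].$$
By Corollary 1.4 both families are bases. Let $\mathbf K$ be the $\mathcal A$-span of the $G^{\rm low}(b)$, and let $\mathbf L$ be their $\mathcal R$-span.

For $M$ of weight $\nu$ and rank $m$, and for $P$ projective of the same weight, define
$$e_i[M]=(1-v^2)[E_iM],\qquad f_i[M]=[M\circ\mathbf R_i],\qquad t_i[M]=v^{-\nu\cdot i}[\gamma M],$$
$$([P],[M])=(1-v^2)^m\operatorname{gdim}\,(P^\omega\otimes_{{}^\theta\mathbf R_\nu}M)_{\rm even}.$$
Distinct weights are orthogonal. The form is symmetric and nondegenerate, $f_i$ is adjoint to $e_i$, and $[F_iM]=(1-v^2)f_i[M]$.

**3.3. Proposition.** *These operators make $\mathbf V$ a ${}^\theta\mathbf B$-module.*

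*Proof.* The Serre relations hold for the $f_i$ by [KL], and for the $e_i$ by adjunction. The relations with $t_i$ are clear.

For (3.1), note that the double cosets of $W_m$ in $W_{m+1}$ are those of $1$, $s_m$ (if $m>0$) and $\pi_{m+1}$. By Proposition 1.3 they filter the bimodule which defines $E_i(M\circ\mathbf R_j)$, and the layers are projective as right modules. As for KLR algebras, the first layer contributes $\delta_{i,j}M\otimes\mathbf k[x]$ and the second contributes $v^{-i\cdot j}(E_iM)\circ\mathbf R_j$.

The third layer is zero unless $j=\theta(i)$. By (1.1) it is then generated by $c_{\pi_{m+1}}\pi_{m+1}$. This element is odd and has degree $-\nu\cdot i$. It commutes with ${}^\theta\mathbf R_\nu$, because $c_{\pi_{m+1}}$ is $W_m$-invariant. So this layer contributes $v^{-\nu\cdot i}\gamma M\otimes\mathbf k[x]$. $\square$

**3.4. Proposition.** *Suppose that $\nu\notin\mathbb NI_0$.*

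*(a) The map $\bigoplus_{\alpha\ne0}\operatorname{Res}_\alpha$ is injective on the Grothendieck group of finite dimensional modules of weight $\nu$, after any base change from $\mathcal A$ to a field.*

*(b) The lattice $\mathbf K_\nu$ is the sum of the subspaces $f_i^{(n)}\mathbf K_{\nu-n(i+\theta(i))}$ with $n>0$.*

*Proof.* Let $z=\sum z_b[L_b]\neq0$. Take a word of some $L_b$ with $z_b\ne0$, and let $j$ be its last letter outside $I_0$. Define an additive function $c$ on $\mathbb NI$ by $c(j)=1$, $c(\theta(j))=-1$, and $c=0$ on the other vertices.

Let $\mu$ be the largest value of $c$ on a tail of a word of some $L_b$ with $z_b\neq0$. Then $\mu>0$. Among the tails with this value choose a shortest one. Let $n$ be its length and $\alpha$ the sum of its letters.

Suppose that $z_b\ne0$ and that $M\otimes N$ is a simple submodule of $\operatorname{Res}_\alpha L_b$. By the choice of $\mu$, we have $c\le0$ on the tails of the words of $M$. By the choice of $n$, we have $c>0$ on the nonempty initial segments of the words of $N$.

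A tail of a word of $M\circ N$ is a shuffle of a tail from $M$, a tail from $N$, and the image under $\theta$ of a reversed initial segment from $N$. So its value is at most $\mu$, and equality requires that it contain the whole word of $N$. If it also has length $n$, the shuffle is trivial. Therefore $\operatorname{Res}_\alpha(M\circ N)=M\otimes N$.

Since $L_b$ is a quotient of $M\circ N$, we get $\operatorname{Res}_\alpha L_b=M\otimes N$. Moreover $L_b$ is the only composition factor of $M\circ N$ with nonzero restriction. So the nonzero modules $\operatorname{Res}_\alpha L_b$ with $z_b\ne0$ are simple and pairwise distinct up to shift. There is at least one of them, and (a) follows.

The map in (a) is the transpose of induction of projective modules. Hence this induction is surjective modulo every maximal ideal of $\mathcal A$, and so it is surjective. Now (b) follows from 1.5. $\square$

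**3.5. Weights supported on the fixed vertices.** Fix $i\in I_0$ and $a\ge1$. The algebra ${}^\circ\mathbf R_{2ai}$ is the nil Hecke algebra of type $\mathrm D_a$, that is, the endomorphism ring of $\mathbf k[x_1,\dots,x_a]$ over its ${}^\circ W_a$-invariants.

Forget the parity for the moment. Then ${}^\theta\mathbf R_{2ai}$ has two simple modules $L_a^\pm$. Each is the coinvariant algebra, suitably shifted, with $\pi_1$ acting by $\pm$ the sign change. They are self-dual, because $\pi_1$ acts on the lowest and on the highest degree by the same sign. Let $P_a^\pm$ be their projective covers.

The invariants of ${}^\circ W_a$ are free over those of ${}^\circ W_{a+1}$, with basis $1,x_{a+1},\dots,x_{a+1}^{2a}$ and $x_1\cdots x_a$. Hence $[E_iL_{a+1}^\pm]=\langle2a+1\rangle[L_a^\pm]+[L_a^\mp]$. By reciprocity,
$$f_i[\mathbf k]=[P_1^+]+[P_1^-],\qquad f_i[P_a^\pm]=\langle2a+1\rangle[P_{a+1}^\pm]+[P_{a+1}^\mp].$$
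We have $\langle2a+1\rangle+1=\langle a+1\rangle\{a\}$ and $\langle2a+1\rangle-1=\langle a\rangle\{a+1\}$. Therefore
$$[P_a^+]+[P_a^-]=\frac{f_i^{(a)}[\mathbf k]}{\{1\}\cdots\{a-1\}},\qquad [P_a^+]-[P_a^-]=\frac{f_i^{(a-1)}([P_1^+]-[P_1^-])}{\{2\}\cdots\{a\}}.\tag{3.2}$$

Now let $\Gamma$ be separated. Let $\nu=2\sum_{i\in S}a_ii$, with $\emptyset\ne S\subset I_0$ and all $a_i\ge1$. Crossings of distinct letters are invertible, so ${}^\theta\mathbf R_\nu$ is a matrix algebra over $\bigotimes_i{}^\theta\mathbf R_{2a_ii}$.

For $T\subset S$ let $P^T=\bigotimes P_{a_i}^\pm$, with the sign $-$ exactly on $T$. The parity automorphism exchanges $P^T$ and $P^{S\setminus T}$. So the indecomposable projective supermodules are the $P_{a,T}=P^T\oplus P^{S\setminus T}$. Their tops are self-dual and fixed by $\gamma$, and forgetting the parity is injective on $\mathbf V_\nu$.

For a nonempty $J\subset I_0$ of even cardinality, let $\phi_J$ be the vector of weight $2\sum_{i\in J}i$ which becomes $\bigotimes_{i\in J}([P_1^+]-[P_1^-])$ when the parity is forgotten. Put $\phi_\emptyset=\phi_+$. We have $[P_1^+]-[P_1^-]=([L_1^+]-[L_1^-])/(1+v^2)$. So $\phi_J$ is singular, and
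$$(\phi_J,\phi_J)=2^{|J|-1}\Big(\frac{1-v^2}{1+v^2}\Big)^{|J|}\qquad(J\neq\emptyset).\tag{3.3}$$
From (3.2) we get
$$[P_{a,T}]=2^{1-|S|}\sum_{J\subset S,\ |J|\text{ even}}(-1)^{|J\cap T|}\prod_{i\in S\setminus J}\frac{f_i^{(a_i)}}{\{1\}\cdots\{a_i-1\}}\ \prod_{i\in J}\frac{f_i^{(a_i-1)}}{\{2\}\cdots\{a_i\}}\ \phi_J.\tag{3.4}$$

**3.6. Corollary.** *Let $\Gamma$ be separated.*

*(a) The lattice $\mathbf K$ is generated under the $f_i^{(n)}$ by $\phi_\pm$ and the vectors (3.4).*

*(b) We have $L_b^\flat\simeq L_b$ for all $b$.*

*Proof.* Part (a) follows from Proposition 3.4(b). Part (b) holds in the weights of $\mathbb NI_0$, by 3.5. In any other weight, duality commutes with restriction. By induction, $L_b$ and $L_b^\flat$ then have the same restrictions at $v=1$. By Proposition 3.4(a) they agree up to a shift, and the shift is trivial by Corollary 1.4. $\square$

## 4. Subdivision of fixed vertices

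**4.1. The quiver $\tilde\Gamma$.** Choose $I_1\subset I_0$ such that no arrow joins two vertices of $I_0\setminus I_1$. Replace each $i\in I_1$ by a path $i^-\to i^0\to i^+$. The arrows that ended at $i$ now end at $i^-$, and those that began at $i$ now begin at $i^+$. Put $\theta(i^0)=i^0$ and $\theta(i^\pm)=i^\mp$. The new quiver $\tilde\Gamma$ is separated.

The *block* $\tilde i$ is $(i^-,i^0,i^+)$ if $i\in I_1$, and $(i)$ otherwise. Replacing each letter of a word $\mathbf i$ of weight $\nu$ by its block gives a *block word* $\tilde{\mathbf i}$, of weight $\tilde\nu$. Given a block word, each $y\in W_m$ lifts to a signed permutation $\tilde y$ which moves the blocks and is increasing on each of them.

A sequence is *stable* if each of its tails satisfies $\#i^-\le\#i^0\le\#i^+$ for all $i\in I_1$. Shuffles of stable sequences are stable. A word is stable if its extended word is. Let $\tilde{\mathbf R}$ be the algebra ${}^\theta\mathbf R_{\tilde\nu}$ of $\tilde\Gamma$. Let $\mathbf J$ be the ideal generated by the idempotents of the unstable words, and put $\mathbf e=\sum1_{\tilde{\mathbf i}}$.

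**4.2. Proposition.** *There is an isomorphism of graded superalgebras $\mathbf e(\tilde{\mathbf R}/\mathbf J)\mathbf e\simeq{}^\theta\mathbf R_\nu$. It commutes with $\omega$ and with adding a last letter.*

*Proof.* **Step 1.** Suppose that $w^{-1}$ is increasing on each block of $\tilde{\mathbf i}$. Then the extended word of $w^{-1}\tilde{\mathbf i}$ is a shuffle of blocks, so it is stable.

If it is also a block word, then $w$ is a lift $\tilde y$. Indeed, fix $i\in I_1$. Following the letters $i^-,i^0,i^+$ gives three bijections $g_-,g_0,g_+$ between the ordered sets of $i$-blocks of the two extended words. They satisfy $g_-\le g_0\le g_+$ pointwise, so they are equal.

**Step 2.** For $a\in\tilde{\mathbf R}$ write $1_{\tilde{\mathbf i}}a=\sum a_ww$. Expand a product of generators. Each term follows a path from $1$ to $w$ in the Weyl group. A step from $w'$ to $w's_k$ contributes $\xi^{n_\xi(\tilde{\mathbf i})}$, where $\xi=w'(x_{k+1}-x_k)$. Every $\xi\in\Phi$ with $w^{-1}\xi\notin\Phi$ occurs in this way.

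So the denominators of $a_w$ are roots joining equal letters. Moreover, if $w^{-1}$ is not increasing on some block, then $a_w$ is divisible by the difference of two adjacent variables of that block.

Now set the variables within each block equal. No denominator vanishes, so $a_w$ specializes to some $\bar a_w\in\mathbf k(x_1,\dots,x_m)$. We have $\bar a_w=0$ unless $w^{-1}$ is increasing on all blocks. By Step 1 and the formula $(aa')_w=\sum_{w_1w_2=w}a_{w_1}w_1(a'_{w_2})$, the map
$$\varphi:\mathbf e\tilde{\mathbf R}\mathbf e\to\mathbf F'_\nu\rtimes W_m,\qquad \varphi(a)=\sum_y\bar a_{\tilde y}\,y$$
is an algebra homomorphism which kills $\mathbf e\mathbf J\mathbf e$.

**Step 3.** Let $y$ be a Coxeter generator. Then $\varphi(\sigma_{\tilde y})=\bar c_{\tilde y}\,y+c'$ for some function $c'$.

Let $y=s_k$. The exponents $n_\xi$ between the two blocks add up to $h_{i_k,i_{k+1}}$ if $i_k\ne i_{k+1}$, and to $-1$ otherwise. So $\bar c_{\tilde y}=c_y$. In the first case $c'=0$, because the source and target words differ. In the second case $\sigma_{\tilde y}$ has degree $-2$ and preserves polynomials. It therefore kills $1_{\tilde{\mathbf i}}$, and $c'=-c_y$.

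Let $y=\pi_1$, with $i_1\in I_1$. Then $c_{\tilde y}=(x_2+x_3)/(x_1+x_3)$ specializes to $1$, and $c'=0$ because $\tilde y$ is odd.

Thus $\varphi(\sigma_{\tilde y})=\sigma_y$ in all cases, whatever reduced expression is used for $\tilde y$. The degrees and parities agree.

**Step 4.** Exchanging two adjacent letters in a block gives an unstable word. If $\sigma_k$ is such a crossing, then $\sigma_k^21_{\tilde{\mathbf i}}=\pm(x_{k+1}-x_k)1_{\tilde{\mathbf i}}$ lies in $\mathbf J$. If $w^{-1}$ is not increasing on the blocks of $\tilde{\mathbf i}$, we may begin a reduced expression of $w$ with such a crossing, and then $1_{\tilde{\mathbf i}}\sigma_w\in\mathbf J$.

So $\mathbf e(\tilde{\mathbf R}/\mathbf J)\mathbf e$ is spanned over $\mathbf F_\nu$ by the $\sigma_{\tilde y}$. Choose their reduced expressions by lifting those of the $y$. Then $\varphi$ takes this spanning set to the basis of Proposition 1.3, so it is an isomorphism. The compatibilities hold on generators, by Step 3. $\square$

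Let $\tilde B$ and $\tilde L_b$ refer to $\tilde\Gamma$. The proposition identifies $B_\nu$ with the set of $b\in\tilde B_{\tilde\nu}$ such that all words of $\tilde L_b$ are stable and at least one is a block word. Under this identification $L_b=\mathbf e\tilde L_b$.

**4.3. Corollary.** *The following hold for every $\Gamma$.*

*(a) We have $L_b^\flat\simeq L_b$. The bases $G^{\rm low}$ and $G^{\rm up}$ are dual, and $(G^{\rm low}(b),G^{\rm low}(b'))\in\delta_{b,b'}+v\mathcal R$. In particular the form is positive definite.*

*(b) We have*
$$f_iG^{\rm low}(b)=\sum_{b'}[E_iL_{b'}:L_b]\,G^{\rm low}(b'),\qquad e_iG^{\rm low}(b')=\sum_b[F_iL_b:L_{b'}]\,G^{\rm low}(b),$$
*and the multiplicities $[E_iL_{b'}:L_b]$ are bar-invariant.*

*(c) The module $\mathbf V$ is an orthogonal sum of modules $V(\eta)$, one for each member of an orthogonal basis of singular weight vectors on which $\gamma=\pm1$. The weights of these vectors lie in $\mathbb NI_0$.*

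*Proof.* Self-duality follows from Corollary 3.6(b) for $\tilde\Gamma$. The rest of (a) follows from Corollary 1.4. Part (b) follows by adjunction, and because $E_i$ commutes with duality.

By positivity, $\mathbf V$ is the orthogonal sum of $\sum f_i\mathbf V$ and the space of singular vectors. So singular vectors generate $\mathbf V$, and their weights lie in $\mathbb NI_0$ by Proposition 3.4. Orthogonal singular eigenvectors generate orthogonal submodules. The form is nondegenerate on each of these submodules, so each is a $V(\eta)$. $\square$

Put $[x,y]=(xy-vyx)/(1-v^2)$.

**4.4. Proposition.** *The set $B$ consists of the $b\in\tilde B$ such that $G^{\rm low}(b)$ occurs in $f_{\mathbf u}\phi_\pm$ for some block word $\mathbf u$ and for no unstable word $\mathbf u$. For $i\in I_1$, the matrices of $f_i$ and $e_i$ in the lower basis are the $B\times B$ submatrices of*
$$f_{i^+}f_{i^0}f_{i^-}\qquad\text{and}\qquad[[e_{i^-},e_{i^0}],e_{i^+}].$$
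*For $i\notin I_1$ they are the submatrices of $f_i$ and $e_i$.*

*Proof.* By Corollary 4.3(b), $G^{\rm low}(b)$ occurs in $f_{\mathbf u}\phi_+$ or $f_{\mathbf u}\phi_-$ exactly when $\mathbf u$ is a word of $\tilde L_b$. This gives the first claim.

We treat $i\in I_1$; the other case is the same with a block of length one. Let $L=\tilde L_b$ with $b\in B$. The module $E_{i^-}E_{i^0}E_{i^+}L$ has only stable words, and $\mathbf e$ takes it to $E_i(\mathbf eL)$. The functor $\mathbf e$ is exact and takes simple modules to simple modules or to zero. This gives the matrix of $f_i$.

Let $N$ be the one-dimensional KLR module with word $\tilde i$. Then $L\circ N$ has only stable words, and adjunction gives a map $F_i(\mathbf eL)\to\mathbf e(L\circ N)$. Suppose that an extended block word is a shuffle of two copies of $\tilde i$ and of an extended word of $L$. On a tail made of whole blocks, the stability inequalities are equalities. They are then equalities for each of the three shuffled sequences. So each copy of $\tilde i$ is one of the blocks, and the word of $L$ is a block word. Hence the map matches the decompositions of 1.5 and is bijective.

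Finally, in the KLR Grothendieck group we have
$$[N]=[[L_{i^-},L_{i^0}],L_{i^+}],$$
as one checks on characters. Corollary 4.3(b) now gives the matrix of $e_i$. $\square$

## 5. The crystal

**5.1. Lemma.** *Let $i\in I_0$, and let $M\ne0$ be a finite dimensional module of weight $\nu$. If $x_m^k$ kills $E_iM$ for some $k\ge0$, then $k\ge\frac12\nu\cdot i-1$.*

*Proof.* Forget the parity. As a module over the KLR subalgebra, $M$ factors through the cyclotomic quotient by the elements $x_m^{\lambda_{i_m}}1_{\mathbf i}$, where $\lambda_i=k$ and the other $\lambda_j$ are large. Let $E$ and $F$ be the cyclotomic $i$-restriction and $i$-induction. They act on the *first* letter, and $F$ is left adjoint to $E$.

We use the following theorem of Kang and Kashiwara [KK, thm. 5.2]. On modules over the cyclotomic quotient of $\mathbf R_\alpha$, put $n=k-\alpha\cdot i$. Then $EF\simeq FE\oplus\mathrm{id}^{\oplus n}$ if $n\ge0$, and $FE\simeq EF\oplus\mathrm{id}^{\oplus(-n)}$ if $n\le0$.

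Let $a$ be maximal with $E^aM\ne0$. Choose a simple ${}^\theta\mathbf R_{2ai}\otimes\mathbf R_\alpha$-submodule $M'\otimes N$ of $E^aM$. Then $\frac12\nu\cdot i=2a+\alpha\cdot i$ and $EN=0$. Hence $n\ge0$ and $\dim\operatorname{End}(FN)=n$. If $a=0$ we are done.

Let $a\ge1$. The variable of the new letter is a nilpotent endomorphism of $FN$, so its $n$-th power vanishes. Thus $x_a^n$ kills $\operatorname{Hom}(N,E^aM)=\operatorname{Hom}(FN,E^{a-1}M)$, and so it kills $M'$. But $M'$ is the coinvariant algebra of type $\mathrm D_a$, in which $x_a^{2a-2}\ne0$. So $n\ge2a-1$, which is the claim. $\square$

**5.2. Arrows and root operators.** Fix $i\in I$, and write $e,f$ for $e_i,f_i$. Put $\varepsilon(b)=\max\{n:E_i^nL_b\ne0\}$ and $B^n=\varepsilon^{-1}(n)$.

Draw an arrow $b\to b'$ if a shift of $L_{b'}$ is a quotient of $F_iL_b$. By reciprocity, this means that a shift of $L_b\otimes L_i$ lies in the socle of $\operatorname{Res}_iL_{b'}$, and the two multiplicities agree. A word of $F_iL_b$ ends with at most $\varepsilon(b)+1$ letters $i$. So every arrow raises $\varepsilon$ by exactly one. Every $b'$ with $\varepsilon(b')>0$ is the target of an arrow.

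Let $\mathbf V^{\le n}$ be the span of the $[L_b]$ with $\varepsilon(b)\le n$. Its orthogonal is spanned by the $G^{\rm low}(b)$ with $\varepsilon(b)>n$. Let $\mathbf V^n$ be the orthogonal of $\mathbf V^{\le n-1}$ in $\mathbf V^{\le n}$.

For $b\in B^n$ let $\Delta_b$ be the component of $G^{\rm low}(b)$ in $\mathbf V^n$. These vectors form a basis of $\mathbf V^n$, and $\Delta_b\equiv G^{\rm low}(b)$ modulo $v\mathbf L$ by Corollary 4.3(a).

We have $f\mathbf V^{\le n}\subset\mathbf V^{\le n+1}$ and $e\mathbf V^{\le n}\subset\mathbf V^{\le n-1}$. By adjunction, $f\mathbf V^n\subset\mathbf V^{n+1}$ and $e\mathbf V^n\subset\mathbf V^{n-1}$. So for $b\in B^{n-1}$ and $b'\in B^n$,
$$f\Delta_b=\sum_{b''\in B^n}[E_iL_{b''}:L_b]\,\Delta_{b''},\qquad e\Delta_{b'}=\sum_{b''\in B^{n-1}}[F_iL_{b''}:L_{b'}]\,\Delta_{b''}.\tag{5.1}$$

Put $\mu=n-1$ if $i\notin I_0$, and $\mu=\max(n-1,\frac12\nu\cdot i-2)$ if $i\in I_0$. Define $\tilde{\mathbf e}_i=v^\mu e$ on $\mathbf V^n_\nu$, and let $\tilde{\mathbf f}_i$ be its adjoint. For $i\notin I_0$ these operators agree modulo $v$ with Kashiwara's.

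**5.3. Theorem.** *(a) Let $b_0\in B^0$ have weight $\nu$. Put $r=-\frac12\nu\cdot i$ if $i\in I_0$, and $r=\infty$ otherwise. Then $r\ge-1$, and the connected component of $b_0$ is one of the following.*

- *If $r=\infty$ or $r=-1$, it is a half-line $b_0\to b_1\to\cdots$.*
- *If $0\le r<\infty$ and $\gamma b_0=b_0$, it is a fork: a path $b_0\to\cdots\to b_r$, continued by two half-lines $b_r\to b_{r+1}^\pm\to b_{r+2}^\pm\to\cdots$.*
- *If $0\le r<\infty$ and $\gamma b_0\ne b_0$, it is a merge: two paths $b_0\to\cdots\to b_r$ and $\gamma b_0\to\cdots\to\gamma b_r$, both continued by one half-line $b_{r+1}\to b_{r+2}\to\cdots$.*

*If $i\in I_0$, then $\gamma$ fixes all vertices except those of the two initial paths of a merge.*

*(b) The top of $F_iL_b$ and the socle of $\operatorname{Res}_iL_{b'}$ are multiplicity free. The operators $\tilde{\mathbf e}_i$ and $\tilde{\mathbf f}_i$ preserve $\mathbf L$, and modulo $v\mathbf L$ we have*
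$$\tilde{\mathbf f}_iG^{\rm low}(b)\equiv\sum_{b\to b'}G^{\rm low}(b'),\qquad\tilde{\mathbf e}_iG^{\rm low}(b')\equiv\sum_{b\to b'}G^{\rm low}(b).$$

*(c) A vector of weight $\nu$ killed by $e$ lies in $\mathbf V^n$, where $n=0$ if $i\notin I_0$ and $n=\max(0,\frac12\nu\cdot i-1)$ if $i\in I_0$.*

By positivity, $\mathbf V=\sum_kf^k\ker e$. So (c) shows that the spaces $\mathbf V^n$, and hence the root operators, are determined by the weight-graded ${}^\theta\mathbf B$-module $\mathbf V$.

*Proof.* Lemma 5.1 with $k=0$ gives $r\ge-1$.

**Step 1: the strings.** Let $O=\{b_0,\gamma b_0\}$ if $i\in I_0$, and $O=\{b_0\}$ otherwise. Put $c=|O|$. Let $B_O^n$ be the set of $b\in B^n$ such that all composition factors of $E_i^nL_b$ lie in $O$.

If $b\in B_O^n$, then by (3.1) the class $e^{n+1}f[L_b]$ is supported on $O$. So every composition factor of $F_iL_b$ in $B^{n+1}$ lies in $B_O^{n+1}$. By induction the sets $B_O^n$ partition $B^n$, and (5.1) links only elements with the same $O$.

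Put $u=\sum_{b\in O}\Delta_b$. Then
$$f^{(n)}u=\sum_{b\in B^n_O}D_b\Delta_b,\qquad D_b=\frac1{\langle n\rangle!}\sum_{b''\in O}[E_i^nL_b:L_{b''}].$$
The nil Hecke algebra $\mathbf R_{ni}$ acts on $E_i^nL_b$. So $D_b$ is a nonzero bar-invariant element of $\mathbb N[v^{\pm1}]$. Let $\ell_b$ be its leading coefficient.

For $y\in\mathbf V^0_\nu$, relation (3.1) gives, with the convention $v^\infty=0$,
$$ef^{(n)}y=v^{1-n}\big(1+v^{2(r-n+1)}\gamma\big)f^{(n-1)}y.\tag{5.2}$$
If $\gamma y=\pm y$, or if $r=\infty$, it follows that
$$(f^{(n)}y,f^{(n)}y)\in(y,y)\prod_{s=0}^{n-1}\big(1\pm v^{2(r-s)}\big)\cdot(1+v\mathcal R).\tag{5.3}$$
On the other hand, the lowest term of $(f^{(n)}u,f^{(n)}u)$ is $v^{-2\delta}\sum\ell_b^2$. Here $\delta$ is the largest degree of a $D_b$, and the sum is over the $b$ of that degree.

**Step 2: $n\le r$.** By (5.3), $B_O^n$ has $c$ elements and all $D_b=1$. Hence each element of $O$, say $b_0$, gives one $b_n$ with $f^{(n)}\Delta_{b_0}=\Delta_{b_n}$. The module $\operatorname{Res}_{ni}L_{b_n}$ is the tensor product of $L_{b_0}$ and the coinvariant algebra of $\mathfrak S_n$.

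In that algebra the kernel of the last variable has dimension $(n-1)!$. Each constituent of the socle of $\operatorname{Res}_iL_{b_n}$ lies in $B^{n-1}$, so it contributes at least this much to the kernel. Hence the socle is simple, and it is $L_{b_{n-1}}\otimes L_i$ up to shift. By (5.2), $v^{n-1}e\Delta_{b_n}\equiv\Delta_{b_{n-1}}$ modulo $v\mathbf L$.

**Step 3: a lower bound for $n>r$.** We claim that $\deg D_b\ge\binom{n-r}2$ for all $b\in B_O^n$. This is trivial for $n=r+1$.

Let $n\ge r+2$, and put $d=2n-r$, which is half the product of the weight of $b$ with $i$. By Lemma 5.1, the endomorphism $x_m^{d-2}$ of $\operatorname{Res}_iL_b$ is nonzero. Its image meets the socle. So some $L_{b''}$ with $b''\to b$ occurs in $E_iL_b$ in two degrees which differ by $2(d-2)$. By bar-invariance, $[E_iL_b:L_{b''}]$ has degree at least $d-2$.

Since $\langle n\rangle D_b=\sum_{b''}[E_iL_b:L_{b''}]D_{b''}$, we get $\deg D_b\ge\deg D_{b''}+n-r-1$. The claim follows by induction.

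**Step 4: the size of $B_O^n$ for $n>r$.** By (5.3), the lowest term of $(f^{(n)}u,f^{(n)}u)$ is $2c\,v^{-2\binom{n-r}2}$ if $r\ge0$, and $c\,v^{-2\binom{n-r}2}$ if $r=-1$. By Step 3, every $D_b$ has degree exactly $\binom{n-r}2$. So $\sum\ell_b^2$ equals $2c$, respectively $c$.

If $c=2$, put $y=\Delta_{b_0}-\Delta_{\gamma b_0}$. There are three cases.

- If $r=-1$, then $c=2$ would give $(fy,fy)<0$ by (5.3). So $c=1$, and there is one $b$, with $\ell_b=1$.
- If $r\ge0$ and $c=1$, there are two elements $b$, both with $\ell_b=1$.
- If $r\ge0$ and $c=2$, then $f^{(n)}y=0$ by (5.3). So every $D_b$ is divisible by $2$, and there is one $b$, with $\ell_b=2$.

**Step 5: the arrows for $n>r$.** By (5.1) and (5.2), for $b\in B_O^{n-1}$ we have
$$\sum_{b'\in B_O^n}[F_iL_b:L_{b'}]\,D_{b'}=v^{r+2-2n}\{n-r-1\}D_b.\tag{5.4}$$

Let $n=r+1\geq1$. The right side is $2v^{-r}$. If $c=1$, both elements $b'$ are targets of arrows from the only $b$, and $D_{b'}=1$. If $c=2$, the only $b'$ has $D_{b'}=2$. In both cases every multiplicity in (5.4) equals $v^{-r}$.

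Let $n\ge r+2$. The bar-invariant polynomial $\{n-r-1\}D_b$ has the same degree and leading coefficient as each $D_{b'}$. All coefficients in (5.4) are nonnegative. So exactly one $b'$ occurs, with multiplicity $v^{r+2-2n}$. Thus $F_iL_b$ has simple top $L_{b'}$. The map $b\mapsto b'$ is surjective, hence bijective.

This proves the shapes in (a), the multiplicity freeness, and the formula for $\tilde{\mathbf e}_i$. The formula for $\tilde{\mathbf f}_i$ follows by adjunction and Corollary 4.3(a).

We also see that $e$ is injective on the span of the $\Delta_b$ with $b\in B_O^n$, for all $n\ge1$ except the level $n=r+1$ of a fork. At that level its kernel is spanned by $y=\Delta_{b_{r+1}^+}-\Delta_{b_{r+1}^-}$, and half the product of the weight with $i$ is $r+2=n+1$. This proves (c).

Finally, $\gamma y=-y$ would give $(fy,fy)=(1-v^{-2r-4})(y,y)<0$. So $\gamma$ fixes both branches of a fork. The other claims on $\gamma$ are clear from the shapes. $\square$

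## 6. The singular vectors

**6.1. The Weyl group of the fixed vertices.** Let $\mathfrak g$ be the Kac–Moody algebra with Cartan matrix $(i\cdot j)_{i,j\in I_0}$, and let $\mathcal W$ be its Weyl group. It acts on $\mathbb ZI_0$ by
$$s_i*\beta=\beta+(1-\beta\cdot i)\,i.$$
Put $\beta_w=w*0=\rho-w\rho$. These elements of $\mathbb NI_0$ are pairwise distinct. Set $\eta^w_i=v^{-2\beta_w\cdot i}$ for $i\in I$.

**6.2. Lemma.** *Let $\phi\ne0$ be a singular vector of weight $2\beta_w$ with $\gamma\phi=\phi$. Then $\phi$ generates a free module over the subalgebra of $\mathbf f$ generated by the $f_i$ with $i\in I_0$.*

*Proof.* We may assume that $I_0$ is finite. Adjoin $\sqrt{-1}$ to $\mathcal K$, and let $K_i$ act in weight $2\beta$ by $\sqrt{-1}\,v^{-\beta\cdot i}$. On the module generated by $\phi$ we have $K_i^2=-t_i$. By (3.1), the operators $f_i$, $K_i$ and $K_i^{-1}e_i/(v^{-1}-v)$ define a highest weight module over $U_v(\mathfrak g)$. It suffices to show that its Verma module is simple.

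We use the quantum Shapovalov determinant [J, sec. 4.1]. It shows that the Verma module with highest weight $K_i\mapsto\kappa_i$ is simple if
$$\kappa_\alpha^2\,v^{2\operatorname{ht}\alpha}\ne v^{n\,\alpha\cdot\alpha}$$
for all positive roots $\alpha$ and all $n\ge1$. Here $\kappa_\alpha$ is multiplicative in $\alpha$.

In our case the left side is $(-1)^{\operatorname{ht}\alpha}v^{2\operatorname{ht}(w^{-1}\alpha)}$. The Cartan matrix is even, so real roots have odd height, and the two sides differ by their signs. If $\alpha$ is imaginary, then $\operatorname{ht}(w^{-1}\alpha)>0\ge\alpha\cdot\alpha$. $\square$

**6.3. Theorem.** *For every $\Gamma$ there is an isomorphism of ${}^\theta\mathbf B$-modules*
$$\mathbf V\simeq V(-1)\oplus\bigoplus_{w\in\mathcal W,\ \ell(w)\text{ even}}V(\eta^w).$$
*The generator of $V(\eta^w)$ has weight $2\beta_w$.*

*Proof.* By Corollary 4.3(c), we must count the singular vectors of weight $2\beta$ with $\beta\in\mathbb NI_0$. We may assume that $I_0$ is finite.

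First, $\gamma$ fixes $B_{2\beta}$ pointwise if $\beta\ne0$. Indeed, each $b\in B_{2\beta}$ has $\varepsilon(b)>0$ for some $i\in I_0$. By induction on $\beta$, its component either starts at a $\gamma$-fixed vertex, or is the merge starting at $\phi_\pm$, for which $r=0$. In both cases Theorem 5.3(a) shows that $\gamma b=b$. So $\phi_+-\phi_-$ is the only singular vector with $\gamma=-1$, up to scalars.

Let $n_\beta$ be the dimension of the space of $\gamma$-invariant singular vectors of weight $2\beta$. We claim that $n_\beta=1$ if $\beta=\beta_w$ with $w$ even, and that $n_\beta=0$ otherwise. Put
$$X=1+2\sum_{\beta\ne0}|B_{2\beta}|\,z^\beta,\qquad \mathcal D=\prod_{\alpha>0}(1-z^\alpha)^{\operatorname{mult}\alpha}=\sum_w(-1)^{\ell(w)}z^{\beta_w}.$$

Fix $i\in I_0$. In these weights $r$ is even, so the $i$-components are forks, apart from the merge starting at $\phi_\pm$. A fork starting in weight $2\beta$ contributes $2(z^\beta+z^{s_i*\beta})$ to $(1-z^i)X$, and the merge contributes $1+z^i$. So $(1-z^i)X$ is invariant under $s_i*$. The series $\mathcal D/(1-z^i)$ is invariant under the linear action of $s_i$. Hence the coefficients $c_\beta$ of $\mathcal DX$ satisfy
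$$c_{s_i*\beta}=c_\beta.$$

We prove the claim by induction on the height $h$ of $\beta$. It is clear for $h=0$. By Lemma 6.2, each invariant singular vector of height less than $h$ generates a free module, with character a monomial times $\mathcal D^{-1}$. So for all $\beta$ of height at most $h$,
$$c_\beta=2n_\beta-\sum_{w:\ \beta_w=\beta}(-1)^{\ell(w)}.\tag{6.1}$$
In particular, in heights less than $h$ the function $c$ is the indicator function of $\mathcal W*0$.

Let $\beta$ have height $h$. Suppose that $\beta\cdot i\ge2$ for some $i$. Then $s_i*\beta$ has smaller height. So $c_\beta$ is $1$ if $\beta\in\mathcal W*0$ and $0$ otherwise, and (6.1) gives the claim.

Suppose instead that $\beta\cdot i\le1$ for all $i$. Then $\beta\notin\mathcal W*0$, because $w\rho$ is not dominant for $w\ne1$. By Theorem 5.3(c), a singular vector of weight $2\beta$ is a combination of simple modules killed by all the $E_i$. There are no such modules, so $n_\beta=0$. $\square$

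**6.4. Corollary.** *We have*
$$1+2\sum_{0\ne\beta\in\mathbb NI_0}|B_{2\beta}|\,z^\beta=\prod_{\alpha>0,\ \operatorname{ht}\alpha\text{ odd}}\Big(\frac{1+z^\alpha}{1-z^\alpha}\Big)^{\operatorname{mult}\alpha}.$$

*Proof.* The proof above gives $\mathcal DX=\sum_wz^{\beta_w}$. Since $\operatorname{ht}\beta_w\equiv\ell(w)$ modulo $2$, this sum is obtained from $\mathcal D$ by the substitution $z^i\mapsto-z^i$. $\square$

## 7. The global bases

Let $\Gamma$ be separated. The even elements of $\mathcal W$ are then the products $\prod_{i\in J}s_i$, for finite $J\subset I_0$ of even cardinality. By Theorem 6.3, $\mathbf V$ is the orthogonal sum of the modules $V(\eta)$ generated by $\phi_++\phi_-$, by $\phi_+-\phi_-$ and by the $\phi_J$ with $J\neq\emptyset$. The first two vectors have square norm $2$, and the others have the norms (3.3).

Let $\mathbf V_{\mathcal A}$ be the $\mathcal A$-module generated under the $f_i^{(n)}$ by $\phi_\pm$ and the right sides of (3.4). These data are defined by explicit formulas, with no reference to the algebras ${}^\theta\mathbf R_\nu$.

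**7.1. Theorem.** *Let $\Gamma$ be separated.*

*(a) There is a unique antilinear involution $x\mapsto\bar x$ of $\mathbf V$ which commutes with the $f_i$ and fixes $\phi_\pm$ and the $\phi_J$. We have $\mathbf V_{\mathcal A}=\mathbf K$ and $\mathbf L=\{x:(x,x)\in\mathcal R\}$.*

*(b) The vectors $\pm G^{\rm low}(b)$ are exactly the $x\in\mathbf V_{\mathcal A}$ with $\bar x=x$ and $(x,x)\in1+v\mathcal R$. The signs are determined by the condition that all $f_{\mathbf i}\phi_\pm$ have their coordinates in $\mathbb N[v^{\pm1}]$.*

*Proof.* The antilinear map fixing the $G^{\rm low}(b)$ has the stated properties, by Corollary 4.3(b). It is unique because these vectors $\phi_\pm$, $\phi_J$ generate $\mathbf V$ under the $f_i$. The lattices are given by Corollaries 3.6(a) and 4.3(a).

For (b) we argue as in [L1, sec. 14.2]. Write $x=\sum x_bG^{\rm low}(b)$, with $x_b\in\mathcal A$ bar-invariant. The condition on $(x,x)$ forces $x_b\in\mathbb Z[v]$, hence $x_b\in\mathbb Z$, and then $\sum x_b^2=1$. Finally, every $G^{\rm low}(b)$ occurs in some $f_{\mathbf i}\phi_\pm$, with a nonzero coefficient in $\mathbb N[v^{\pm1}]$. $\square$

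We now return to the quiver of 2.1.

**7.2. Theorem.** *Let $p\ne\pm1$, and let $I\subset\mathbf k^\times$ be any subset stable under $i\mapsto i^{-1}$ and $i\mapsto p^{\pm2}i$.*

*(a) The ${}^\theta\mathbf B$-module $\mathbf V$ is the sum of $V(1)\oplus V(-1)$ and of the following modules.*

- *There are no others if $\{1,-1\}\not\subset I$.*
- *If $\{1,-1\}\subset I$ and $p^2\ne-1$, there is one module $V(\eta^w)$, generated in rank $2$.*
- *If $\{1,-1\}\subset I$ and $p^2=-1$, there is one module $V(\eta^w)$ for each even integer $k\neq0$. It is generated in rank $k^2$, and $\beta_w$ has multiplicities $\frac12(k^2\pm k)$ at the vertices $\pm1$.*

*(b) The module $\mathbf V$ has a global basis $\{G^{\rm low}(b):b\in B\}$, determined algebraically by the quiver. It is given by Theorem 7.1, unless $p^2=-1$ and $1\in I$. In that case it is given by Proposition 4.4 with $I_1=\{1\}$, and by Theorem 7.1 for $\tilde\Gamma$.*

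*(c) The map $b\mapsto L_b$ is a bijection from $B$ to the simple objects of $\bigoplus_m\mathbf H_m\text{-}\mathbf{fMod}_I$. For all $i\in I$, the multiplicity of $L_b$ in $E_iL_{b'}$ is the coefficient of $G^{\rm low}(b')$ in $f_iG^{\rm low}(b)$ at $v=1$. The multiplicity of $L_{b'}$ in $F_iL_b$ is the coefficient of $G^{\rm low}(b)$ in $e_iG^{\rm low}(b')$ at $v=1$.*

*(d) The root operators preserve $\mathbf L$, and modulo $v\mathbf L$ we have*
$$\tilde{\mathbf f}_iG^{\rm low}(b)\equiv\sum_{L_{b'}\subset\operatorname{top}F_iL_b}G^{\rm low}(b'),\qquad\tilde{\mathbf e}_iG^{\rm low}(b')\equiv\sum_{L_b\subset\operatorname{soc}E_iL_{b'}}G^{\rm low}(b).$$
*Here the socle is taken over $\mathbf H_m\otimes\mathbf k[X_{m+1}^{\pm1}]$. These tops and socles are multiplicity free. They have length at most $2$, and length at most $1$ if $i\ne\pm1$. The strings are those of Theorem 5.3.*

*Proof.* The group $\mathcal W$ has order at most $2$ in the first case of (a). It is $(\mathbb Z/2)^2$ in the second case, and infinite dihedral in the third. So (a) follows from Theorem 6.3. Part (b) restates Theorem 7.1 and Proposition 4.4.

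Parts (c) and (d) follow from Proposition 2.2, Corollary 4.3(b) and Theorem 5.3. For (d) we also use that tops and socles of graded modules are graded. $\square$

**7.3. Remarks.** (a) For $\pm1\notin I$ we recover [SVV, thm. 3.33]. In our conventions $F_i$ is paired with $e_i$, where [SVV] has $e_{\theta(i)}$.

(b) If $I_0=\{i\}$, the vectors (3.4) are simply $f_i^{(a)}\phi_+/(\{1\}\cdots\{a-1\})$. Their denominators do not vanish at $v=1$. Hence the formal characters of the simple modules are linearly independent, also at roots of unity; compare [EM] and [M]. If $I_0=\{1,-1\}$ and $p^2\neq-1$, the two simple $\mathbf H_2$-modules with eigenvalues $1$ and $-1$ have the same character. Their difference accounts for the extra summand.

(c) Let $p^2=-1$ and $m\ge1$. By Corollary 6.4, the number of simple $\mathbf H_m$-modules with all eigenvalues in $\{\pm1\}$ is the coefficient of $t^m$ in
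$$\frac12\prod_{s\ge1}\Big(\frac{1+t^{2s-1}}{1-t^{2s-1}}\Big)^2.$$
A related geometric classification, that of the character sheaves with nilpotent support for orthogonal symmetric pairs, is given in [VX].
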